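\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Proj}{\mathbb P}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\cD}{\mathcal D}
\newcommand{\db}{\overline\partial}
\newcommand{\imat}{\sqrt{-1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Equidistribution of zeros of holomorphic sections up to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
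Dinh, Marinescu and Schmidt proved that the zeros of random $L^2$ holomorphic sections of the powers $L^N$ of a positive line bundle equidistribute on the compact subsets of a complete manifold. We prove equidistribution on the whole manifold, against all bounded continuous forms, without assuming that a compactification exists. For a K\"ahler base metric this holds under their hypotheses, and their condition on the dimensions is equivalent to finiteness of the volume. If the curvature of $L$ is bounded, the result holds for Hermitian metrics and in every codimension. Otherwise a positive proportion of the common zeros can escape to infinity. We also estimate the speed on the whole manifold. It is almost surely of exact order $1/N$ for arithmetic quotients and for metrics of Poincar\'e type, and it can be arbitrarily slow in general.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and related results}

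We study how the zeros of random holomorphic sections behave at infinity on a non-compact complex manifold. On a projective manifold, Shiffman and Zelditch \cite{SZ99} showed that the zeros of random sections of $L^N$ equidistribute with respect to the curvature of the positive line bundle $L$. Dinh and Sibony \cite{DS06} estimated the speed, also for common zeros of several sections.

Dinh, Marinescu and Schmidt \cite{DMS} treated a Hermitian holomorphic line bundle $(L,h^L)$ over a complete Hermitian manifold $(X,\Theta)$ of dimension $n$. They assumed that
\begin{equation}\label{dms}
\imat R^L>\varepsilon\Theta,\qquad \imat R^{K_X}<C\Theta,\qquad |\partial\Theta|<C,
\end{equation}
and that the spaces of $L^2$ holomorphic sections satisfy
\begin{equation}\label{upb}
d_N:=\dim H^0_{(2)}(X,L^N)=O(N^n).
\end{equation}
By \cite[Th.\,1.2]{DMS}, the currents $\frac1N[\Div(s_N)]$ then converge almost surely to $\frac{\imat}{2\pi}R^L$ on compactly supported forms. By \cite[Th.\,1.5]{DMS}, the error on an open set $U\Subset X$ is at most $\lambda_N/N$ outside a set of probability $cN^{2n}e^{-\lambda_N/c}$, where $c$ depends on $U$.

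Drewitz, Liu and Marinescu \cite{DLM2} removed \eqref{upb} by using Gaussian series and proved large deviation estimates, again on compact sets. For singular metrics on a compact manifold, tested against forms which are smooth on that manifold, see \cite{CM,DMM}. On punctured Riemann surfaces with exact hyperbolic cusps, the papers \cite{DLM1,LZ} count zeros in neighbourhoods of the cusps, using the description of the Bergman kernel in \cite{AMM}. The speed $\log N/N$ in \cite{LZ} concerns compact sets. One obstacle to a global estimate is pointed out in \cite{DLM1}: the function $\log|s|$ is not integrable near a cusp.

Our aim is to remove the restriction to compact sets. Throughout, $(X,\Theta)$ is a connected Hermitian manifold, $K_X$ carries the metric induced by $\Theta$, and $\omega=\frac{\imat}{2\pi}R^L$. We replace \eqref{dms} by the following weaker condition, which does not involve the torsion:
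\begin{equation}\label{H}
\omega\text{ is a complete K\"ahler metric, and }\tfrac{\imat}{2\pi}R^{K_X}\le a\,\omega\text{ for some }a\ge0.
\end{equation}
We write $\Vol(E)=\int_E\omega^n$. Balls and norms of forms refer to $\omega$ unless stated otherwise.

Let $(S_i)$ be an orthonormal basis of $H_N:=H^0_{(2)}(X,L^N)$, for the $L^2$ product given by $h^L$ and $\Theta^n$. A \emph{random section} is a series $\sum g_iS_i$ with independent standard complex Gaussian coefficients. It almost surely converges locally uniformly \cite{DLM2}. If $0<d_N<\infty$, its class in $\Proj H_N$ is distributed according to the Fubini--Study measure, as in \cite{DMS}.

Let $Bs_N$ be the base locus of $H_N$, and let $s_1,\dots,s_k$ be independent random sections, $1\le k\le n$. We denote by $Z_N^k$ the closure of $\{s_1=\dots=s_k=0\}\setminus Bs_N$. Almost surely it is empty or analytic of pure codimension $k$. Statements about sequences refer to the product of these probability spaces over $N$.

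\begin{theorem}\label{main}
Assume \eqref{H}, and that we are in one of the following situations:
\begin{enumerate}
\item[(A)] $\omega^n\le C\Theta^n$. In this case put $\beta=\omega$ and let $1\le k\le n$.
\item[(B)] $\Theta$ is a complete K\"ahler metric and $\Theta\le C\omega$. In this case put $\beta=\Theta$ and $k=1$.
\end{enumerate}
Then \eqref{upb} holds if and only if $\Vol(X)<\infty$. If it holds, then almost surely
\begin{equation}\label{bezout}
\int_{Z_N^k}\beta^{n-k}\le N^k\int_X\omega^k\wedge\beta^{n-k}\qquad\text{for all }N,
\end{equation}
and for every continuous $(n-k,n-k)$-form $\varphi$ on $X$ which is bounded with respect to $\beta$,
\begin{equation}\label{global}
\lim_{N\to\infty}\frac1{N^k}\int_{Z_N^k}\varphi=\int_X\omega^k\wedge\varphi .
\end{equation}
\end{theorem}

\begin{remark}
Under \eqref{dms}, situation (B) occurs whenever $\Theta$ is K\"ahler, and (A) occurs whenever $R^L$ is bounded with respect to $\Theta$. Together they cover all the applications in \cite{DMS}. For $k=1$ one may replace $Z^1_N$ by the full divisor $\Div(s_1)$ in all our results, see Remark \ref{divisor}.
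\end{remark}

To measure the speed, put $\|\varphi\|=\sup_X(|\varphi|+|d\varphi|+|dd^c\varphi|)$. This is at most a constant times the $\mathscr C^2$-norm. Define
\[
\cD_N(X)=\sup_{\|\varphi\|\le1}\Big|\frac1{N^k}\int_{Z_N^k}\varphi-\int_X\omega^k\wedge\varphi\Big|,
\]
where $\varphi$ runs over smooth $(n-k,n-k)$-forms with \emph{arbitrary support}. For $U\Subset X$ open, define $\cD_N(U)$ in the same way using forms with compact support in $U$.

We recall some terminology. The manifold $(X,\omega)$ has a \emph{spectral gap} if $0$ is isolated in the spectrum of its Laplacian on functions. An \emph{arithmetic quotient} is an irreducible quotient, of dimension $n\ge2$, of a bounded symmetric domain by a torsion-free arithmetic group, with its Bergman metric. Let $X=Y\setminus D$, where $Y$ is a compact manifold and $D$ a divisor with simple normal crossings. A metric on $X$ is \emph{of Poincar\'e type} if near each point of $Y$, in coordinates with $D=\{z_1\cdots z_l=0\}$, it is comparable to
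\[
\omega_P=\sum_{i\le l}\frac{\imat\,dz_i\wedge d\bar z_i}{|z_i|^2(\log|z_i|^2)^2}+\sum_{i>l}\imat\,dz_i\wedge d\bar z_i .
\]

\begin{theorem}\label{speed}
Assume \eqref{H} and $\Vol(X)<\infty$, and let $1\le k\le n$. Consider the following cases.
\begin{enumerate}
\item[(a)] $\Theta=\omega$, and $\varepsilon_N=\Vol\big(X\setminus B(o,c\log N)\big)+N^{-1/2}$, where $o\in X$ and $c>0$ is small enough.
\item[(b)] $\varepsilon_N=\log N/N$, and either $\Theta=\omega$ has a spectral gap, or $X$ is quasi-projective, $\Theta$ is K\"ahler--Einstein and $L=K_X$ has the induced metric.
\item[(c)] $\varepsilon_N=1/N$, and either $(X,\Theta)$ is an arithmetic quotient and $L=K_X$ has the induced metric, or $\Theta$ and $\omega$ are of Poincar\'e type on the same $Y\setminus D$.
\end{enumerate}
In each case, for every $A>0$ there is $C>0$ such that for $N$ large and all $\lambda\ge1$,
\begin{equation}\label{tails}
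\Prob\Big(\cD_N(X)>C\Big(\varepsilon_N+\frac\lambda N\Big)\Big)\le Ce^{-\lambda},\qquad
\Prob\big(\cD_N(X)>C\varepsilon_N\big)\le N^{-A}.
\end{equation}
In particular, almost surely $\cD_N(X)\le C\varepsilon_N$ for all large $N$.
\end{theorem}

The next result shows that the speed in (c) is optimal, that there is no universal speed in (a), and that the restriction $k=1$ in (B) is necessary.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] For every non-empty open $U\Subset X$ there is $c>0$ such that $\cD_N(U)\ge c/N$ for $N$ large. This remains true if $Z_N^k$ is replaced by any analytic set of pure codimension $k$.
\item[(ii)] For every sequence $\delta_N\to0$ there is an example with $n=1$ and $\Theta=\omega$, satisfying \eqref{dms} and \eqref{upb}, in which $\cD_N(X)\ge\delta_N$ for all large $N$ and all non-zero sections.
\item[(iii)] There is an example with $n=2$ and $\Theta$ complete K\"ahler, satisfying \eqref{dms} and \eqref{upb}, in which $\int_X\omega^2=7$ and $Z_N^2$ has almost surely $8N^2-4N$ points. Thus \eqref{global} fails for $k=2$ and $\varphi=1$.
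\end{enumerate}
\end{theorem}

The hyperbolic metric on a modular curve is of Poincar\'e type, and the $L^2$ holomorphic sections of $K_X^N$ are the cusp forms of weight $2N$ \cite[\S5]{DMS}. So we obtain the following global form of \cite[Cor.\,1.7]{DMS}.

\begin{corollary}
Let $\Gamma\subset SL_2(\mathbb Z)$ have finite index and act freely on $\mathbb H$. There is $C>0$ such that for almost every sequence of cusp forms $f_{2N}$ of weight $2N$, for $N$ large, and for all smooth functions $\varphi$ on $X=\Gamma\backslash\mathbb H$ with $\|\varphi\|<\infty$,
\[
\Big|\frac1N\sum_{z\in X,\ f_{2N}(z)=0}\varphi(z)-\frac1{2\pi}\int_X\varphi\,\frac{dx\,dy}{y^2}\Big|\le\frac CN\|\varphi\| .
\]
\end{corollary}

On compact sets we use the following statement, which needs no condition on the dimension or the volume. It contains \cite[Th.\,1.2, 1.5]{DMS}.

\begin{theorem}\label{local}
Assume \eqref{H}, and let $1\le k\le n$ and $U\Subset X$. There is $C>0$ such that
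\[
\Prob\big(\cD_N(U)>C\lambda/N\big)\le3ke^{-\lambda}
\]
for $N$ large and $1\le\lambda\le N$. If $k=1$, this holds for all $\lambda\ge1$.
\end{theorem}

Two questions are left open. We do not know whether (B) extends to non-K\"ahler metrics satisfying \eqref{dms} when (A) fails, or whether the logarithm in Theorem \ref{speed}(b) can always be removed.

The paper is organized as follows. Section \ref{s2} gives bounds for the Bergman kernel which hold up to infinity. Section \ref{s3} proves Theorems \ref{local} and \ref{main}. Section \ref{s4} turns the kernel bounds into a global speed. We apply this to K\"ahler--Einstein manifolds and arithmetic quotients in Section \ref{s5}, and to metrics of Poincar\'e type in Section \ref{s6}. Section \ref{s7} proves Theorem \ref{sharp}.

\section{Background and estimates for the Bergman kernel}\label{s2}

We normalize $dd^c=\frac{\imat}{2\pi}\partial\db$, so that $dd^c\log|s|^2=[\Div(s)]-N\omega$ for non-zero holomorphic sections of $L^N$. The letters $C,c$ denote positive constants independent of $N$. We fix a smooth non-increasing function $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The Bergman kernel function is
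\[
P_N(x)=\sum_i|S_i(x)|^2=\max\{|s(x)|^2:\ s\in H_N,\ \|s\|\le1\}.
\]
We use two known tools. The first is the twisted $L^2$ estimate on complete K\"ahler manifolds \cite[Prop.\,3.1]{Dem}, applied to $(n,1)$-forms with values in $L^N\otimes K_X^*$.

\begin{theorem}\label{twist}
Assume \eqref{H}. Let $\phi,\eta,\vartheta$ be smooth real functions on $X$, with $\eta,\vartheta$ positive and bounded, such that
\[
\gamma:=\eta\big((N-a)\omega+dd^c\phi\big)-dd^c\eta-\vartheta^{-1}d\eta\wedge d^c\eta>0 .
\]
For every smooth, compactly supported, $\db$-closed $(0,1)$-form $v$ with values in $L^N$ there is a section $f$ with $\db f=v$ and
\[
\int_X\frac{|f|^2e^{-\phi}}{\eta+\vartheta}\,\Theta^n\le C_n\int_X|v|^2_\gamma\,e^{-\phi}\,\Theta^n .
\]
\end{theorem}

The second is the mean value inequality. Consider a complete Riemannian manifold with Ricci curvature at least $-K\varrho^{-2}$, and a function $F\ge0$ with $\Delta F\ge-K\varrho^{-2}F$ on $B(x,\varrho)$. Then
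\begin{equation}\label{mv}
F(x)\le\frac{C}{\operatorname{vol}B(x,\varrho)}\int_{B(x,\varrho)}F ,
\end{equation}
where $C$ depends only on $K$ and the dimension. This is \cite[Th.\,2.1]{LS}, applied to the subharmonic function $F(x)e^{\sqrt Ky/\varrho}$ on the product with $\R$. Note that $dd^c|s|^2\ge-N|s|^2\omega$ for holomorphic sections of $L^N$.

The next lemma is the Ohsawa--Takegoshi theorem \cite{OT} for a point. We include the proof because $X$ need not be pseudoconvex.

\begin{lemma}\label{point}
Assume \eqref{H}. Let $y\in X$ and $\Lambda\ge0$, and let $q:X\to[0,1]$ be smooth with $dd^c\log q\ge-\Lambda\omega$ on $\{q>0\}$. Suppose that $q=|z|^2+O(|z|^3)$ in some holomorphic coordinates centred at $y$. If $N>a+(n+1)\Lambda$, then
\[
P_N\,\Theta^n\ge c_n\,(dd^cq)^n\quad\text{at }y .
\]
\end{lemma}

\begin{proof}
We may replace $q$ by $e^{-3}q$. For $0<\epsilon<e^{-3}$ put $x=-\log(q+\epsilon)\ge2$. Then
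\[
-dd^cx\ge-\Lambda\omega+\frac\epsilon q\,dx\wedge d^cx ,
\]
where the last term is read as $0$ on $\{q=0\}$. Take $\eta=x+\log x$, $\vartheta=(1+x)^2$ and $\phi=n\log(q+\delta)$ with $\delta>0$. We have $dd^c\phi\ge-n\Lambda\omega$ and
\[
-dd^c\eta-\vartheta^{-1}d\eta\wedge d^c\eta=-(1+x^{-1})\,dd^cx .
\]
Since $\eta\ge2$, it follows that $\gamma>\frac\epsilon q\,dx\wedge d^cx$.

Let $e$ be a holomorphic frame of $L^N$ on a small neighbourhood $U$ of $y$, with $|e(y)|=1$ and $|e|\le2$. For $\epsilon$ small, $\sigma=\mathbf 1_U\,\chi_0(2q/\epsilon)\,e$ is smooth with compact support. The form $v=\db\sigma$ is supported in $U\cap\{\epsilon/2\le q\le\epsilon\}$, where it is a bounded multiple of $\db x\otimes e$. So $|v|_\gamma\le C$, and for $\epsilon$ small
\[
\int_X|v|_\gamma^2e^{-\phi}\Theta^n\le C\epsilon^{-n}\int_{U\cap\{q\le\epsilon\}}\Theta^n\le CW,\qquad W:=\frac{\Theta^n}{(dd^cq)^n}(y),
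\]
with constants depending only on $n$.

Apply Theorem \ref{twist} and take a weak limit as $\delta\to0$. We get $f$ with $\db f=v$ and $\int|f|^2(\eta+\vartheta)^{-1}q^{-n}\Theta^n\le CW$. The section $f$ is holomorphic near $y$ and $q^{-n}$ is not integrable there, so $f(y)=0$. Moreover $(\eta+\vartheta)q^n\le Cx^2e^{-nx}\le C$, so $\|f\|^2\le CW$. The section $\sigma-f\in H_N$ has pointwise norm $1$ at $y$, and $\|\sigma\|\to0$ as $\epsilon\to0$. The lemma follows.
\end{proof}

\begin{corollary}\label{compact}
Assume \eqref{H} and let $K\subset X$ be compact. For $N$ large we have $P_N\Theta^n\ge c_nN^n\omega^n$ and $P_N\le C_KN^n$ on $K$.
\end{corollary}

\begin{proof}
Fix a smooth $Q:[0,\infty)\to[0,1]$, positive on $(0,\infty)$, with $Q(x)=x$ near $0$ and $Q=1$ on $[1,\infty)$. Take coordinates at $y\in K$ with $dd^c|z|^2=\omega$ at $y$, and put $q=Q(\delta N|z|^2)$, extended by $1$. For $N$ large, uniformly in $y\in K$, we have $dd^c\log q\ge-C_n\delta N\omega$. Lemma \ref{point} with $\delta=\delta(n)$ small gives the lower bound. The upper bound follows from \eqref{mv} on Euclidean balls of radius $N^{-1/2}$.
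\end{proof}

We describe the behaviour of $P_N$ at infinity by means of one function.

\begin{definition}\label{height}
A \emph{height} is a continuous function $t:X\to[1,\infty]$, finite almost everywhere, such that the sets $\{t\le T\}$ are compact for $T<\infty$, and such that on $\{t<\infty\}$ it is smooth with $dd^ct\le b\,\omega$ for some constant $b>0$.

Let $\tau=t$ or $\tau=\sqrt t$, and put $\rho_N=\tau+t^2/N$. We say that $(t,\tau)$ \emph{controls the Bergman kernel} if for $N$ large
\begin{equation}\label{control}
P_N\le N^ne^{C\tau}\ \text{ on }X,\qquad P_N\ge N^ne^{-C\rho_N}\ \text{ on }\{t\le2N\}.
\end{equation}
\end{definition}

\begin{proposition}\label{wronskian}
Assume \eqref{H} and $\Theta=\omega$. There are an integer $m\ge1$, a holomorphic section $J$ of $K_X\otimes L^m$ and a constant $C_0$ such that $t=C_0-\log|J|^2$ is a height and $(t,t)$ controls the Bergman kernel.
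\end{proposition}

\begin{proof}
The Ricci curvature of $\omega$ is bounded below. Fix $o\in X$ and a smooth function $r\ge0$ with $|dr|\le2$ which differs from the distance to $o$ by a bounded function. By the Bishop--Gromov inequality, $\Vol B(x,1)\ge ce^{-Ar(x)}$ for some $A>0$.

We first construct rapidly decaying sections, by a weighted estimate in the manner of \cite{BC}. Let $z$ be coordinates at $o$ and $e$ a local holomorphic frame of $L$. Let $q$ be smooth, equal to $|z|^2$ near $o$, positive elsewhere, and equal to $1$ off a compact set. Let $r_\nu\ge0$ be bounded smooth functions increasing to $r$, with $|dr_\nu|\le2$. In Theorem \ref{twist} take
\[
\kappa=-Ar_\nu,\qquad\eta=\vartheta=e^\kappa,\qquad\phi=\kappa+(n+1)\log(q+\delta).
\]
For a large exponent $N=M$, independent of $\nu$ and $\delta$,
\[
\gamma=e^\kappa\big((M-a)\omega+(n+1)dd^c\log(q+\delta)-2d\kappa\wedge d^c\kappa\big)\ge e^\kappa\omega .
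\]
The estimate then holds with the weight $e^{2Ar_\nu}(q+\delta)^{-n-1}$ on both sides. Cut off the local sections $e^{\otimes M},z_1e^{\otimes M},\dots,z_ne^{\otimes M}$, correct them by solving $\db$, and take weak limits in $\nu$ and $\delta$. The corrections vanish to order two at $o$. We obtain holomorphic sections $f_0,\dots,f_n$ of $L^M$ with the same $1$-jets at $o$ as these local sections and with $\int|f_i|^2e^{2Ar}\omega^n<\infty$.

Since $\Theta=\omega$, the Bochner formulas give
\[
\Delta|f_i|^2\ge c|\nabla f_i|^2-C|f_i|^2,\qquad\Delta|\nabla f_i|^2\ge-C|\nabla f_i|^2 ,
\]
as in \cite[\S2]{DoS}; only the lower bound on the Ricci curvature enters. The first inequality and a cut-off give $\int_{B(x,1)}|\nabla f_i|^2\le C\int_{B(x,2)}|f_i|^2$. So \eqref{mv} yields
\begin{equation}\label{decay}
|f_i|^2+|\nabla f_i|^2\le Ce^{-Ar}.
\end{equation}

Let $m=(n+1)M$ and consider the Wronskian
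\[
J=\sum_{i=0}^n(-1)^if_i\,\nabla f_0\wedge\dots\wedge\widehat{\nabla f_i}\wedge\dots\wedge\nabla f_n .
\]
It does not depend on the connection, so it is a holomorphic section of $K_X\otimes L^m$, and $J(o)\ne0$. By \eqref{decay}, $t=C_0-\log|J|^2\ge1+Ar$ for $C_0$ large. Also $dd^ct\le(m+a)\omega$. Hence $t$ is a height. By \eqref{mv} and Bishop--Gromov,
\[
P_N(x)\le C/\Vol B(x,N^{-1/2})\le CN^ne^{Ar(x)}\le CN^ne^{t(x)} .
\]

Now let $J(y)\ne0$. After a unitary change of $(f_0,\dots,f_n)$, which preserves $|J|$, we may assume $f_1(y)=\dots=f_n(y)=0$. The function $q_0=\sum_{i\ge1}|f_i|^2$ satisfies $dd^c\log q_0\ge-M\omega$. By \eqref{decay} it also satisfies $dq_0\wedge d^cq_0\le C_1q_0\,\omega$, with $C_1$ independent of $y$. For $q=q_0/(q_0+\epsilon)$ we get
\[
dd^c\log q=\frac{\epsilon\,dd^c\log q_0}{q_0+\epsilon}-\frac{\epsilon\,dq_0\wedge d^cq_0}{q_0(q_0+\epsilon)^2}\ge-\Big(M+\frac{C_1}\epsilon\Big)\omega .
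\]
Take $\epsilon=2(n+1)C_1/N$. If $N>2(a+m)$, Lemma \ref{point} applies and gives
\[
P_N(y)\ge cN^n|\nabla f_1\wedge\dots\wedge\nabla f_n|^2(y)\ge cN^n|J(y)|^2\ge cN^ne^{-t(y)} .
\]
Since $t\ge1$, the two bounds imply \eqref{control}.
\end{proof}

\section{Equidistribution on compact sets and on the whole manifold}\label{s3}

We add the sections one at a time and condition on the previous ones, as in \cite{SZ08}. Fix $N$ with $H_N\ne0$ and put $Z_N^0=X$. Define
\[
T_j=N^{-j}[Z_N^j],\qquad\mu_j=T_j\wedge\omega^{n-j},\qquad\Sigma_j=T_j\wedge\omega^{n-j-1}\quad(j<n).
\]
The measure $\mu_j$ gives no mass to $Bs_N$, and $\Sigma_j$ is a positive closed current of bidimension $(1,1)$ on $X$. On $X\setminus Bs_N$ put
\[
\xi_j=\log\frac{|s_j|^2}{P_N},\qquad u_j=\log\frac{|s_j|^2}{N^n}=\xi_j+\log\frac{P_N}{N^n}.
\]
Where $S_i\ne0$, the function $s_{j+1}/S_i$ is the sum of $g_i$ and a function independent of $g_i$. By Sard's theorem and induction, almost surely $Z_N^j\setminus Bs_N$ is a manifold on which $s_{j+1}$ vanishes transversally. The Poincar\'e--Lelong formula gives
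\begin{equation}\label{pl}
(T_{j+1}-\omega\wedge T_j,\varphi)=\frac1N\int u_{j+1}\,T_j\wedge dd^c\varphi
\end{equation}
for smooth forms $\varphi$ with compact support in $X\setminus Bs_N$. The next lemma is a version of Offord's argument, see \cite{Sod}.

\begin{lemma}\label{offord}
Let $\nu$ be a finite positive measure on $X\setminus Bs_N$ which depends only on $s_1,\dots,s_j$, and let $\lambda\ge1$. With conditional probability at least $1-3e^{-\lambda}$,
\[
\int\xi_{j+1}^2\,d\nu\le25\lambda^2\nu(X),\qquad\int|\xi_{j+1}|\,d\nu\le5\lambda\,\nu(X).
\]
\end{lemma}

\begin{proof}
At each point, $\xi=\xi_{j+1}$ has the law of $\log|g|^2$ with $g$ standard Gaussian. So $\E e^{|\xi|/2}\le\E|g|+\E|g|^{-1}<3$. By Markov's inequality, $\int e^{|\xi|/2}d\nu\le e^\lambda\nu(X)$ with the stated probability. Now use $\xi^2\le8\lambda^2+16e^{|\xi|/2-\lambda}$ and the Cauchy--Schwarz inequality.
\end{proof}

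\begin{proof}[Proof of Theorem \ref{local}]
Choose open sets $U=U_k\Subset\dots\Subset U_0\Subset X$. By Corollary \ref{compact}, $|\log(P_N/N^n)|\le C$ on $U_0$ for $N$ large. Let $\cD^j$ be the supremum of $|(T_j-\omega^j,\varphi)|$ over $\varphi$ with compact support in $U_j$ and $\|\varphi\|\le1$. Then $\cD^0=0$ and $\mu_j(U_{j+1})\le C(1+\cD^j)$. Apply \eqref{pl}, and Lemma \ref{offord} to the restriction of $\mu_j$ to $U_{j+1}$. Outside a set of probability $3e^{-\lambda}$ we get
\[
\cD^{j+1}\le C\cD^j+C(1+\cD^j)\lambda/N .
\]
The theorem follows by induction on $j$.
\end{proof}

B\'ezout estimates on complete manifolds of finite volume go back to Mok and Zhong \cite{MZ}, who assume bounded curvature. The following lemma, based on Yau's cut-off argument \cite{Yau}, needs no curvature bound.

\begin{lemma}\label{stokes}
Let $\beta\le C\omega$ be a complete metric, and let $\Sigma$ be a positive closed current of bidimension $(1,1)$ with $\int\omega\wedge\Sigma<\infty$. Let $w$ be a smooth function with $N\omega+dd^cw\ge0$ and $\int e^w\beta\wedge\Sigma<\infty$. Then for every continuous non-decreasing $F:\R\to[0,\infty)$,
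\[
\int_XF(w)\,(N\omega+dd^cw)\wedge\Sigma\le N\int_XF(w)\,\omega\wedge\Sigma .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $F$ is smooth, bounded and zero near $-\infty$. It then suffices to treat $F+\epsilon(\frac\pi2+\arctan)$ for $\epsilon>0$. So we may assume instead that $F$ is smooth and bounded, with $F'>0$ and $F(w)^2\le C(1+e^w)F'(w)$. Since $\beta$ is complete, there are compactly supported cut-off functions $\chi_\nu\to1$ with $\sup|d\chi_\nu|_\beta\to0$. The Stokes formula and the Cauchy--Schwarz inequality give
\begin{align*}
\int\chi_\nu^2F(w)\,dd^cw\wedge\Sigma
&=-\int\chi_\nu^2F'(w)\,dw\wedge d^cw\wedge\Sigma-2\int\chi_\nu F(w)\,d\chi_\nu\wedge d^cw\wedge\Sigma\\
&\le\int\frac{F(w)^2}{F'(w)}\,d\chi_\nu\wedge d^c\chi_\nu\wedge\Sigma .
\end{align*}
The last integral tends to $0$. We conclude by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
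We have $d_N=\int P_N\Theta^n$, so Corollary \ref{compact} gives $\liminf N^{-n}d_N\ge c_n\Vol(X)$. Thus \eqref{upb} implies $\Vol(X)<\infty$.

Assume from now on that $\Vol(X)<\infty$. In both situations $\beta$ is a complete K\"ahler metric with $\beta\le C\omega$ and $\beta^n\le C\Theta^n$. For $s\in H_N\setminus\{0\}$, apply Lemma \ref{stokes} with $\Sigma=\beta^{n-1}$, $w=\log(|s|^2+\epsilon)$ and $F=1$. Letting $\epsilon\to0$ we get
\begin{equation}\label{div}
\int_X[\Div(s)]\wedge\beta^{n-1}\le N\int_X\omega\wedge\beta^{n-1}.
\end{equation}
By Lelong's inequality, $s$ vanishes to order at most $CN$ at a fixed point $o$. So $H_N$ injects into the space of jets of order $CN$ at $o$. This proves \eqref{upb}, and \eqref{div} gives \eqref{bezout} in situation (B).

In situation (A) we show by induction that, almost surely,
\begin{equation}\label{masses}
\int P_N\,d\mu_j<\infty\qquad\text{and}\qquad\mu_j(X)\le\mu_{j-1}(X)\le\dots\le\mu_0(X).
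\end{equation}
For $j=0$ we have $\int P_N\omega^n\le Cd_N$. Assume \eqref{masses} for some $j<k$. Then Lemma \ref{stokes} applies to $\Sigma_j$ and $w=\log(|s_{j+1}|^2+\epsilon)$, since $|s_{j+1}|^2\le\|s_{j+1}\|^2P_N$. On $X\setminus Bs_N$, the measures $(N\omega+dd^cw)\wedge\Sigma_j$ converge to $N\mu_{j+1}$ as $\epsilon\to0$. Taking $F=1$ gives $\mu_{j+1}(X)\le\mu_j(X)$.

The expectation of $\xi_{j+1}(x)$ does not depend on $x$. So by \eqref{pl}, the conditional expectation of $N\mu_{j+1}$ given $s_1,\dots,s_j$ is the measure $(N\omega+dd^c\log P_N)\wedge\Sigma_j$ on $X\setminus Bs_N$. Lemma \ref{stokes} with $w=\log(P_N+\epsilon)$ and $F=\exp$, followed by Fatou's lemma, gives
\[
\E\Big(\int P_N\,d\mu_{j+1}\ \Big|\ s_1,\dots,s_j\Big)\le\int P_N\,d\mu_j<\infty .
\]
This proves \eqref{masses}, hence \eqref{bezout}.

Finally, apply Theorem \ref{local} with $\lambda=2\log N$ on an exhaustion of $X$. By the Borel--Cantelli lemma and the positivity of $T_k$, almost surely \eqref{global} holds for all continuous forms with compact support. Together with \eqref{bezout} this gives
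\[
\limsup_{N\to\infty}\int(1-\chi)\,T_k\wedge\beta^{n-k}\le\int(1-\chi)\,\omega^k\wedge\beta^{n-k}
\]
for every compactly supported cut-off function $\chi$. The right side can be made arbitrarily small. Writing $\varphi=\chi\varphi+(1-\chi)\varphi$, we obtain \eqref{global} for all bounded continuous $\varphi$.
\end{proof}

\begin{remark}\label{divisor}
The current $\frac1N([\Div(s_1)]-[Z_N^1])$ is positive and supported in $Bs_N$. It vanishes on any given compact set for $N$ large. In the setting of Theorem \ref{main}, with $\Vol(X)<\infty$, its mass is at most $(\omega-T_1,\beta^{n-1})$ by \eqref{div}. So our results hold for $\Div(s_1)$ as well.
\end{remark}

\section{Speed of convergence up to infinity}\label{s4}

\begin{theorem}\label{general}
Assume \eqref{H}, $\omega^n\le C\Theta^n$ and $V:=\Vol(X)<\infty$. If $(t,\tau)$ controls the Bergman kernel, then \eqref{tails} holds for $1\le k\le n$ with
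\[
\varepsilon_N=\int_X\min\Big(1,\frac{\rho_N}N\Big)\,\omega^n .
\]
\end{theorem}

Note that $\varepsilon_N\ge V/N$. We shall apply \eqref{pl} only on $\{t\le2N\}$, and use \eqref{masses} to bound the mass of the zeros elsewhere. The cut-off is controlled by the following lemma.

\begin{lemma}\label{energy}
Let $\Sigma$ be a positive closed current of bidimension $(1,1)$ with $\int\omega\wedge\Sigma\le V$. Then for every Borel function $G\ge0$ on $\R$,
\[
\int_{\{t<\infty\}}(b\omega-dd^ct)\wedge\Sigma\le bV,\qquad\int_{\{t<\infty\}}G(t)\,dt\wedge d^ct\wedge\Sigma\le bV\int_\R G .
\]
\end{lemma}

\begin{proof}
Let $F:\R\to[0,1]$ be smooth, non-increasing and zero near $+\infty$. Then $F(t)$ has compact support, and the Stokes formula gives
\[
\int F(t)(b\omega-dd^ct)\wedge\Sigma+\int|F'(t)|\,dt\wedge d^ct\wedge\Sigma=b\int F(t)\,\omega\wedge\Sigma\le bV .
\]
Both terms on the left are non-negative. Letting $F\to1$ gives the first inequality. Choosing $-F'$ proportional to $G$ gives the second for smooth $G$ with compact support, and hence for all $G$.
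\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $N$ be large. Put
\[
\chi=\chi_0(t/N),\qquad R=\chi\rho_N+(1-\chi)N,\qquad e_j=\frac1N\int R\,d\mu_j .
\]
Then $\min(\rho_N,N)\le R\le6\min(\rho_N,N)$. In particular $e_0\le6\varepsilon_N$ and $\mu_j\{t\ge N\}\le e_j$. The smooth functions $\chi$ and $R-N$ are supported in the compact set $\{t\le2N\}$. By \eqref{control}, this set does not meet $Bs_N$, and on it
\begin{equation}\label{ubound}
|u_j|\le CR+|\xi_j|\le CN+|\xi_j| .
\end{equation}

As a function of $t$, $R$ satisfies $|R'|\le C$ and $|R''|\le C(N^{-1}+t^{-3/2})$. Consider the positive form
\[
\alpha=\mathbf 1_{\{t\le2N\}}\Big(2b\omega-dd^ct+(N^{-1}+t^{-3/2})\,dt\wedge d^ct\Big).
\]
Since $\pm dd^ct\le2b\omega-dd^ct$, we have
\begin{equation}\label{alpha}
\pm dd^cR\le C\alpha,\qquad\pm dd^c\chi\le\frac CN\alpha,\qquad d\chi\wedge d^c\chi\le\frac CN\alpha .
\end{equation}
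By \eqref{masses} and Lemma \ref{energy}, the measures $\nu_j=\alpha\wedge\Sigma_j$ have mass at most $C$.

By \eqref{masses}, $\cD_N(X)\le C$ almost surely, so we may assume $1\le\lambda\le N$. Apply Lemma \ref{offord} to $\nu_j$ and $\mu_j$, and use \eqref{ubound}. Outside a set of probability $6ke^{-\lambda}$ we have, for all $j<k$,
\begin{equation}\label{good}
\int u_{j+1}^2\,d\nu_j\le CN^2,\qquad\int\xi_{j+1}^2\,d\mu_j\le C\lambda^2 .
\end{equation}
We work on this event.

\emph{Step 1: the mass near infinity.} By \eqref{masses}, \eqref{pl}, \eqref{alpha} and \eqref{good},
\[
N(e_{j+1}-e_j)\le\int(R-N)\,d(\mu_{j+1}-\mu_j)=\frac1N\int u_{j+1}\,dd^cR\wedge\Sigma_j\le C .
\]
Hence $e_j\le C\varepsilon_N$ for all $j\le k$.

\emph{Step 2: the first inequality of \eqref{tails}.} Let $\varphi$ have bidegree $(n-j-1,n-j-1)$ and $\|\varphi\|\le1$. By Step 1,
\[
|(T_{j+1}-\omega\wedge T_j,(1-\chi)\varphi)|\le C(e_j+e_{j+1})\le C\varepsilon_N .
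\]
Apply \eqref{pl} to $\chi\varphi$, and expand $dd^c(\chi\varphi)$ on the manifold $Z_N^j\setminus Bs_N$. Write $u=u_{j+1}$ and $I_j=\int|\xi_{j+1}|\,d\mu_j$. The term containing $\chi\,dd^c\varphi$ is at most
\[
\frac CN\int_{\{t\le2N\}}|u|\,d\mu_j\le Ce_j+\frac{CI_j}N .
\]
The term containing $dd^c\chi\wedge\varphi$ is at most $CN^{-2}\int|u|\,d\nu_j\le C/N$. The mixed terms are supported in $\{t\ge N\}$. By the Cauchy--Schwarz inequality they are at most
\[
\frac CN\,\mu_j\{t\ge N\}^{1/2}\Big(\int u^2\,d\chi\wedge d^c\chi\wedge\Sigma_j\Big)^{1/2}\le C\sqrt{e_j/N}\le C\varepsilon_N .
\]
Since $T_k-\omega^k=\sum_{j<k}(T_{j+1}-\omega\wedge T_j)\wedge\omega^{k-j-1}$ and $\omega$ is closed, we obtain
\begin{equation}\label{determ}
\cD_N(X)\le C\varepsilon_N+\frac CN\sum_{j<k}I_j .
\end{equation}
By \eqref{good}, $I_j\le C\lambda$. This proves the first inequality of \eqref{tails}.

For the second, take $\lambda=(A+1)\log N$. By \eqref{determ}, it is enough to show that $I_j\le CN\varepsilon_N$ outside a set of probability $Ce^{-\lambda}$. By Markov's inequality and \eqref{upb}, we may assume that $\|s_j\|^2\le d_Ne^\lambda\le N^C$ for all $j$.

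\emph{Step 3: every unit section is small on most of $Z_N^j$.} By \eqref{control} we can fix $p>0$ such that $m:=N^{-n}P_Ne^{-p\tau}\le e^{-\tau}$. For $s\in H_N$ with $\|s\|=1$ put
\[
h_s=N^{-n}|s|^2e^{-p\tau}\le m,\qquad\kappa_j=\sup_{\|s\|=1}\int h_s\,d\mu_j .
\]
Clearly $\kappa_0\le CN^{-n}$. Since $dd^c\tau\le b\omega$, we have $dd^c\log h_s\ge[\Div(s)]-2N\omega$ on $\{t<\infty\}$.

Let $\psi$ be a smooth convex function on $[0,\infty)$, zero near $0$, with $0\le\psi'\le1$. Then $\psi(h_s)$ is smooth, has compact support in $\{t<\infty\}\setminus Bs_N$, and satisfies $dd^c\psi(h_s)\ge-2Nh_s\,\omega$. Let $v=\log h_{s'}\le0$, where $s'=s_{j+1}/\|s_{j+1}\|$. Integration by parts gives
\[
N\int\psi(h_s)\,d\mu_{j+1}\le\int\psi(h_s)(2N\omega+dd^cv)\wedge\Sigma_j\le2N\int h_s(1+|v|)\,d\mu_j .
\]
We have $|v|\le|\xi_{j+1}|+|\log m|+C\log N$, and $m\log^2m$ is bounded. So \eqref{good} yields $\int m(1+|v|)^2d\mu_j\le C\log^2N$. Let $\psi$ increase to the identity and apply the Cauchy--Schwarz inequality. We get $\kappa_{j+1}\le C\sqrt{\kappa_j}\,\log N$, hence $\kappa_j\le CN^{-n/2^j}\log^2N$. With $\gamma=2^{-n-2}$, this gives
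\begin{equation}\label{kappa}
\kappa_j\le N^{-4\gamma}\qquad(j<k).
\end{equation}

\emph{Step 4: concentration.} Let $W=\{R\le\delta\log N\}$. By \eqref{control}, $m\ge N^{-2\gamma}$ on $W$ if $\delta>0$ is small. By Step 1, $\mu_j(X\setminus W)\le CN\varepsilon_N/\log N$. So by Lemma \ref{offord}, outside a set of probability $3e^{-\lambda}$,
\[
\int_{X\setminus W}|\xi_{j+1}|\,d\mu_j\le CN\varepsilon_N .
\]

To treat $W$, fix $s_1,\dots,s_j$ such that $\kappa_j\le N^{-4\gamma}$. Then
\[
\int_W\frac{|s|^2}{P_N}\,d\mu_j\le N^{-2\gamma}\|s\|^2\qquad\text{for all }s\in H_N .
\]
Put $F(x)=x+\min(x^{-1},\log^2N)$ and $\Psi(s)=\int_WF(|s|/\sqrt{P_N})\,d\mu_j$. The function $\Psi$ is Lipschitz on $H_N$ with constant $CN^{-\gamma}\log^4N$, and its Gaussian mean is at most $3V$. By the Gaussian concentration inequality, $\Psi(s_{j+1})\le3V+1$ outside a set of conditional probability $\exp(-cN^{2\gamma}/\log^8N)\le e^{-\lambda}$.

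Write $x=e^{\xi_{j+1}/2}$. Where $x\ge\log^{-2}N$ we have $|\xi_{j+1}|\le2F(x)$. The rest of $W$ has $\mu_j$-measure at most $C/\log^2N$. By \eqref{good} and the Cauchy--Schwarz inequality, it contributes at most $C$ to $I_j$. Thus $I_j\le C+CN\varepsilon_N\le CN\varepsilon_N$, as required.
\end{proof}

\section{Zeros on polarized K\"ahler manifolds and arithmetic quotients}\label{s5}

In this section we prove Theorem \ref{speed}, except for metrics of Poincar\'e type. Multiplying $\Theta$ by a constant does not change the law of the zeros, so in all these cases we may assume $\Theta=\omega$. Let $t$ be the height of Proposition \ref{wronskian}. By Theorem \ref{general}, \eqref{tails} holds with
\begin{equation}\label{eps}
\varepsilon_N=\int_X\min(1,t/N)\,\omega^n=\frac1N\int_0^N\Vol\{t>T\}\,dT .
\end{equation}
It remains to estimate this quantity.

\begin{proof}[Proof of (a), and of (b) for a spectral gap]
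Suppose that a domain $E\subset X$ satisfies the Poincar\'e inequality $\int_E|f-f_E|^2\le K\int_E|df|^2$, where $f_E$ is the mean of $f$. If $f$ vanishes on half of the volume of $E$, this gives $\int_Ef^2\le CK\int_E|df|^2$. Take $f=1-\chi_0(t/T)$ and use Lemma \ref{energy} with $\Sigma=\omega^{n-1}$. If $\Vol(E)\ge\frac12\Vol(X)$, then for $T$ large, independently of $E$,
\[
\Vol(E\cap\{t\ge2T\})\le CK/T .
\]
If there is a spectral gap we take $E=X$, and \eqref{eps} is $O(\log N/N)$.

In general, since the Ricci curvature is bounded below, the Poincar\'e inequality holds on $E=B(o,\varrho)$ with $K=e^{C\varrho}$ for $\varrho\ge1$ (Buser \cite{Bus}, see \cite[\S5.6]{SC}). So for $\varrho$ large, \eqref{eps} is at most
\[
\Vol(X\setminus B(o,\varrho))+Ce^{C\varrho}\log N/N .
\]
Take $\varrho=c\log N$ with $c$ small.
\end{proof}

\begin{proof}[Proof of (b) in the K\"ahler--Einstein case]
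Write $X=Y\setminus D$, with $Y$ a projective manifold and $D$ a divisor with normal crossings. Let $t_D=-\log|\sigma_D|^2\ge1$, where $\sigma_D$ is the canonical section of $\mathcal O_Y(D)$ and the norm is smooth. The Ricci form is a negative multiple of $\omega$. So the Schwarz lemma for volume forms \cite[\S2.4]{Kob} gives $\omega^n\le C\omega_P^n$ locally on $Y$. In particular $\Vol\{t_D>T\}\le C/T$.

The section $J$ is a bounded section of a power of $K_X$. Locally on $Y$, write it as a function $\widetilde J$ times the same power of $(z_1\cdots z_l)^{-1}dz_1\wedge\dots\wedge dz_n$. The norm of this frame is bounded below. So $\widetilde J$ is bounded, it extends holomorphically across $D$, and $t\le C-\log|\widetilde J|^2$. For $c>0$ we have
\[
-c\log|\widetilde J|^2\le t_D+|\widetilde J|^{-2c}|\sigma_D|^2 .
\]
The measure $|\sigma_D|^2\omega^n$ has bounded density on $Y$, so the last term is integrable for $c$ small. Covering $Y$ by finitely many charts, we get
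\begin{equation}\label{tD}
t\le Ct_D+G,\qquad 0\le G\in L^1(\omega^n).
\end{equation}
It follows that \eqref{eps} is $O(\log N/N)$.
\end{proof}

\begin{proof}[Proof of (c) for arithmetic quotients]
By \eqref{eps} it suffices to show that $t$ is integrable. This can be checked on a finite cover, to which the proof of \eqref{tD} also applies. So we may assume that the group is neat and that $X=Y\setminus D$, with $Y$ a smooth toroidal compactification. We must show that $t_D$ is integrable. We use three known facts.
\begin{enumerate}
\item The boundary of the Baily--Borel compactification $X^*$ has dimension at most $n-2$ \cite{BB}.
\item The bundle $K_Y+D$ is the pull-back of an ample line bundle on $X^*$. Locally $\omega\le C\omega_P$, and the current $\omega^{n-1}$ on $Y$ represents $c_1(K_Y+D)^{n-1}$ \cite[Th.\,1.4, Th.\,3.1, Prop.\,3.4]{Mum}.
\item The manifold $X$ has a spectral gap \cite{BG,Bek}.
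\end{enumerate}
The form $\theta=dd^ct_D$ extends to a smooth closed form on $Y$ in the class of $D$. By (1) and (2),
\[
\int_X\theta\wedge\omega^{n-1}=D\cdot(K_Y+D)^{n-1}=0 .
\]
Put $f=1-\chi_0(t_D/T)$. The Stokes formula gives
\begin{align*}
\frac1T\int_X|\chi_0'(t_D/T)|\,dt_D\wedge d^ct_D\wedge\omega^{n-1}
&=\int_X(1-f)\,\theta\wedge\omega^{n-1}\\
&=-\int_Xf\,\theta\wedge\omega^{n-1}\le\frac CT ,
\end{align*}
because $\{t_D\ge T\}$ has Poincar\'e volume $O(1/T)$. Hence $\int|df|^2\omega^n\le C/T^2$. By (3), $\Vol\{t_D\ge2T\}\le C/T^2$ for $T$ large, so $t_D$ is integrable.
\end{proof}

\section{Equidistribution for metrics of Poincar\'e type}\label{s6}

Let $\Theta$ and $\omega$ be of Poincar\'e type on $X=Y\setminus D$, assume \eqref{H}, and let $t_D=-\log|\sigma_D|^2\ge1$ as above. Here $t_D$ is a height, but it is not integrable when $D\ne\emptyset$. We therefore need a finer bound for $P_N$.

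\begin{proposition}\label{poincare}
Let $t=Bt_D$, with $B$ a large constant. Then $(t,\sqrt t)$ controls the Bergman kernel.
\end{proposition}

\begin{proof}
Cover $Y$ by finitely many polydiscs $\{|z_i|<1/16\}$ such that $D=\{z_1\cdots z_l=0\}$ and $\omega,\Theta$ are comparable to $\omega_P$ on $\{|z_i|<1/2\}$. Let $y\in X$ lie in one of them. For $i\le l$ put
\[
t_i=-\log|y_i|^2,\qquad\zeta_i=\log(z_i/y_i),
\]
using the principal branch. Let $T=\max(1,t_1,\dots,t_l)$, so that $T\le Ct_D(y)$.

Consider the Euclidean ball of radius $N^{-1/2}$ about $y$ in the coordinates $(\zeta_1,\dots,\zeta_l,z_{l+1},\dots,z_n)$. On it, $\omega$ is at most $C$ times the Euclidean metric, and the Euclidean volume form is at most $CT^{2n}\Theta^n$. By \eqref{mv}, $P_N(y)\le CN^nT^{2n}$. This gives the upper bound in \eqref{control}.

For the lower bound let $A$ be a large constant, and put $\varrho=\max(\sqrt{A/N},AT/N)$. If $B$ is large compared with $A$, then $\varrho\le1/10$ whenever $t(y)\le2N$ and $N$ is large. For $i\le l$ put $a_i=\min(1,\varrho t_i)$ and
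\[
x_i=\frac{|\zeta_i|}{\varrho t_i}\ \text{ if }\varrho t_i\le1,\qquad x_i=\frac{|\operatorname{Re}\zeta_i|}{\varrho t_i}\ \text{ if }\varrho t_i>1 .
\]
For $i>l$ put $x_i=|z_i-y_i|/\varrho$. The set $Q=\{\max x_i\le1\}$ is compact in $X\cap\{|z_i|<1/2\}$, and $|d\zeta_i|\le Ct_i$ on it. So $\theta=\prod_i\chi_0(2x_i)$ is smooth and supported in $Q$, with $|d\theta|\le C/\varrho$ and $|dd^c\theta|\le C/\varrho^2$.

Since $|\sinh(\zeta_i/2)|^2=|z_i-y_i|^2/(4|z_iy_i|)$, the function
\[
\psi=\log\Big(\sum_{i\le l}a_i^{-2}|\sinh(\zeta_i/2)|^2+\sum_{i>l}x_i^2\Big)
\]
is well defined and plurisubharmonic near $Q$. On $Q$ we have $\psi\le C_1+\varrho T$. On $Q\cap\{\max x_i\ge1/2\}$ we have $\psi\ge-C$. There, using $|\cosh|\le1+|\sinh|$, we also get
\[
|d\psi|\le C\Big(\frac1\varrho+\sum_{i\le l}\frac{t_i}{a_i}\Big)\le C\Big(\frac1\varrho+T\Big).
\]
Define $q:X\to[0,1]$ by $\log q=\theta\cdot(\psi-C_1-\varrho T)$. Then
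\[
dd^c\log q\ge-C\Big(\frac1{\varrho^2}+\frac T\varrho\Big)\omega\ge-\frac{2CN}A\,\omega ,
\]
with $C$ independent of $A$. At $y$ we have $dd^cq\ge c\varrho^{-2}e^{-\varrho T}\omega$. For $A$ large, Lemma \ref{point} gives $P_N(y)\ge c\varrho^{-2n}e^{-n\varrho T}$. Finally, $\varrho^2\le A(1+\varrho T)/N$ and $\varrho T\le1+AT^2/N$. Hence $P_N(y)\ge cN^ne^{-CT^2/N}$, which is the lower bound in \eqref{control}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{speed}]
We have $\Vol\{t>T\}\le C/T$. So $\sqrt t$ is integrable and $\int\min(N,t^2/N)\,\omega^n\le C$. By Proposition \ref{poincare}, Theorem \ref{general} applies with $\varepsilon_N\le C/N$.
\end{proof}

\section{Optimality and escape of zeros}\label{s7}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
We test on the holes of the analytic set $Z$, as is usual for point configurations (compare \cite{LO}). We may assume $\cD_N(U)\le1$. Then $Z$ has volume at most $CN^k$ in a fixed coordinate cube $Q\Subset U$. Divide $Q$ into equal cubes of side $\varrho$ comparable to $\delta N^{-1/2}$.

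If $Z$ meets the middle half of a small cube, its volume in that cube is at least $c\varrho^{2n-2k}$, by Lelong's inequality. The proportion of such cubes is therefore at most $CN^k\varrho^{2k}\le C\delta^{2k}$, which is less than $1/2$ for $\delta$ small. In the middle half of each remaining cube, place a rescaled copy of a fixed non-negative bump function, of height $\varrho^2$. Let $f$ be the sum of these copies. The form $\varphi=f\omega^{n-k}$ vanishes on $Z$, and it satisfies $\|\varphi\|\le C$ and $\int\omega^k\wedge\varphi\ge c\varrho^2\ge c/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Choose increasing positive integers $R_m$ such that $\delta_N\le(m+1)^{-3}$ for $N\ge\sqrt{R_m}$. Let $X$ be the plane with a smooth metric $dr^2+\ell(r)^2d\theta^2$, where
\[
\ell(r)=\sum_{m\ge1}m^{-2}R_m^{-1}e^{-r/R_m}\qquad\text{for }r\ge1 .
\]
The metric is complete and has finite area $V$. For $r\ge1$ we have $|\ell'|,|\ell''|\le\ell$, so the curvature is bounded. Since $X$ is an open Riemann surface, its area form $\omega$ is the Chern form of a metric on the trivial line bundle. Thus \eqref{dms} holds, and \eqref{upb} follows from Theorem \ref{main}.

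By \eqref{div}, a non-zero section in $H_N$ has at most $NV$ zeros. Let $m$ be the least index with $R_m\ge NV$. At least $R_m$ of the annuli $\{j<r<j+1\}$, $1\le j\le2R_m$, contain no zero. Let $\varphi$ be the sum of translates of a fixed bump function of $r$ on these annuli. Then $\|\varphi\|\le C$, so
\[
\cD_N(X)\ge cR_m\,\ell(3R_m)\ge cm^{-2}.
\]
For $N$ large we have $N>R_{m-1}/V\ge\sqrt{R_{m-1}}$, hence $\delta_N\le m^{-3}\le cm^{-2}$.
\end{proof}

The last example uses a potential with zero Lelong numbers which loses mass on a polar Cantor set. This device appears in \cite{BBJ}, and C.\ Li \cite{Li} used it to show that analytic approximation need not preserve Monge--Amp\`ere mass.

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Let $X=\Proj^1\times(\Proj^1\setminus\{0\})$, with coordinates $(\zeta,w)$. Let $\omega_1,\omega_2$ be the Fubini--Study forms of area $1$ on the two factors. Put $B=\log\frac{|w|^2}{1+|w|^2}$, so that $dd^cB=-\omega_2$ for $w\ne0$. For a smooth function $\mathcal E$ on $\R$ and $b<0$, the Stokes formula gives
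\begin{equation}\label{radial}
\int_{\{B>b\}}dd^c\mathcal E(B)=-(1-e^b)\,\mathcal E'(b).
\end{equation}
The form $\omega_2'=\omega_2-dd^c\log(2-B)$ is a complete metric on $\Proj^1\setminus\{0\}$, with a Poincar\'e cusp and bounded curvature. By \eqref{radial} its area is $1$. We take $\Theta=\omega_1+\omega_2'$.

Let $K\subset[0,1]$ be the Cantor set whose $j$-th generation consists of $2^j$ intervals of length $e^{-4^j}$. Let $\nu$ be its natural probability measure, and put
\[
A(\zeta)=\int\log|\zeta-y|^2\,d\nu(y)-\log(1+|\zeta|^2).
\]
Then $A=-\infty$ on $K$, and off $K$ the function $A$ is smooth with $dd^cA=-\omega_1$. Since $\nu$ has no atoms, $e^{-NA}$ is integrable for every $N$.

Let $m$ be a smooth convex function with $m=0$ on $(-\infty,-1]$ and $m(x)=x$ for $x\ge1$. The function $f=m(A-B)$ is smooth on $X$, and $B+f\ge A$. The form
\[
\alpha:=\omega_1+dd^cf=(1-m')\,\omega_1+m'\omega_2+m''\,d(A-B)\wedge d^c(A-B)
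\]
is semipositive. Let $L=\mathcal O(2,2)|_X$, with the metric $h^L=h_{\rm FS}\,(2-B)\,e^{-B-f}$. Then $\omega=\Theta+\alpha$, so \eqref{dms} holds.

The function $B+f$ is bounded above. So the weight defining $H_N$ is at least $c_N|w|^{-2}|B|^{N-2}$ near $w=0$, with respect to smooth metrics on $\Proj^1\times\Proj^1$. Hence the sections in $H_N$ extend holomorphically to $\Proj^1\times\Proj^1$ and vanish on $\{w=0\}$. Conversely, all such sections are $L^2$, because $e^{-N(B+f)}\le e^{-NA}$. Thus
\[
H_N=w\cdot H^0\big(\Proj^1\times\Proj^1,\mathcal O(2N,2N-1)\big).
\]
So \eqref{upb} holds, and two generic sections have $4N(2N-1)$ common zeros in $X$.

It remains to compute the volume. We have $\int_X\Theta^2=2$. Integrating along the fibres and using \eqref{radial}, we get $\int_X\omega_1\wedge\alpha=\int_X\omega_2'\wedge\alpha=1$. Next, $\alpha^2=dd^c\big(f(2\omega_1+dd^cf)\big)$. Its push-forward to the second factor is $dd^c\mathcal E(B)$, where
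\[
\mathcal E(b)=\int_{\Proj^1}f_b\,(2\omega_1+dd^cf_b),\qquad f_b=m(A-b).
\]
With $m'$ and $m''$ evaluated at $A-b$, integration by parts gives
\[
\mathcal E'(b)=-2\int_{\Proj^1}m'\big((1-m')\,\omega_1+m''dA\wedge d^cA\big)=-\int_{\Proj^1}\big(2m'-(m')^2\big)\,\omega_1 .
\]
This tends to $-1$ as $b\to-\infty$, since $K$ has measure zero. By \eqref{radial}, $\int_X\alpha^2=1$. Therefore $\int_X\omega^2=2+2\cdot2+1=7$.
\end{proof}

In view of Theorem \ref{local}, in this example one eighth of the common zeros escape to infinity as $N\to\infty$.

\begin{thebibliography}{99}
\bibitem{AMM} H.~Auvray, X.~Ma and G.~Marinescu, \emph{Bergman kernels on punctured Riemann surfaces}, Math. Ann. \textbf{379} (2021).
\bibitem{BB} W.~Baily and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966).
\bibitem{Bek} M.~B.~Bekka, \emph{On uniqueness of invariant means}, Proc. Amer. Math. Soc. \textbf{126} (1998).
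\bibitem{BBJ} R.~Berman, S.~Boucksom and M.~Jonsson, \emph{A variational approach to the Yau--Tian--Donaldson conjecture}, J. Amer. Math. Soc. \textbf{34} (2021).
\bibitem{BC} B.~Berndtsson and P.~Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000).
\bibitem{BG} A.~Borel and H.~Garland, \emph{Laplacian and the discrete spectrum of an arithmetic group}, Amer. J. Math. \textbf{105} (1983).
\bibitem{Bus} P.~Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{15} (1982).
\bibitem{CM} D.~Coman and G.~Marinescu, \emph{Equidistribution results for singular metrics on line bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015).
\bibitem{Dem} J.-P.~Demailly, \emph{On the Ohsawa--Takegoshi--Manivel $L^2$ extension theorem}, Progr. Math. \textbf{188}, Birkh\"auser, 2000.
\bibitem{DMM} T.-C.~Dinh, X.~Ma and G.~Marinescu, \emph{Equidistribution and convergence speed for zeros of holomorphic sections of singular Hermitian line bundles}, J. Funct. Anal. \textbf{271} (2016).
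\bibitem{DMS} T.-C.~Dinh, G.~Marinescu and V.~Schmidt, \emph{Equidistribution of zeros of holomorphic sections in the non compact setting}, J. Stat. Phys. \textbf{148} (2012), arXiv:1106.5244.
\bibitem{DS06} T.-C.~Dinh and N.~Sibony, \emph{Distribution des valeurs de transformations m\'eromorphes et applications}, Comment. Math. Helv. \textbf{81} (2006).
\bibitem{DoS} S.~Donaldson and S.~Sun, \emph{Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. \textbf{213} (2014).
\bibitem{DLM1} A.~Drewitz, B.~Liu and G.~Marinescu, \emph{Large deviations for zeros of holomorphic sections on punctured Riemann surfaces}, arXiv:2109.09156.
\bibitem{DLM2} A.~Drewitz, B.~Liu and G.~Marinescu, \emph{Gaussian holomorphic sections on noncompact complex manifolds}, arXiv:2302.08426.
\bibitem{Kob} S.~Kobayashi, \emph{Hyperbolic complex spaces}, Springer, 1998.
\bibitem{LO} N.~Lev and J.~Ortega-Cerd\`a, \emph{Equidistribution estimates for Fekete points on complex manifolds}, J. Eur. Math. Soc. \textbf{18} (2016).
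\bibitem{Li} C.~Li, \emph{Analytical approximations and Monge--Amp\`ere masses of plurisubharmonic singularities}, Int. Math. Res. Not. (2024).
\bibitem{LS} P.~Li and R.~Schoen, \emph{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. \textbf{153} (1984).
\bibitem{LZ} B.~Liu and D.~Zielinski, \emph{Semipositive line bundles on punctured Riemann surfaces: Bergman kernels and random zeros}, arXiv:2407.15106.
\bibitem{MZ} N.~Mok and J.-Q.~Zhong, \emph{Compactifying complete K\"ahler--Einstein manifolds of finite topological type and bounded curvature}, Ann. of Math. \textbf{129} (1989).
\bibitem{Mum} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977).
\bibitem{OT} T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987).
\bibitem{SC} L.~Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.
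\bibitem{SZ99} B.~Shiffman and S.~Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. \textbf{200} (1999).
\bibitem{SZ08} B.~Shiffman and S.~Zelditch, \emph{Number variance of random zeros on complex manifolds}, Geom. Funct. Anal. \textbf{18} (2008).
\bibitem{Sod} M.~Sodin, \emph{Zeros of Gaussian analytic functions}, Math. Res. Lett. \textbf{7} (2000).
\bibitem{Yau} S.-T.~Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. \textbf{25} (1976).
\end{thebibliography}
\end{document}
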